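\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hypo}{Working Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PB}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\SM}{\mathcal S}
\newcommand{\PD}{\mathcal P_\Delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\Rs}{R^{\star}}
\newcommand{\Rg}{R_{\mathrm{gum}}}
\newcommand{\Rc}{R_{\mathrm{clip}}}
\newcommand{\fg}{f_{\mathrm{gum}}}
\newcommand{\bs}{\mathbf s}

\title{The Optimal Efficiency of Unbiased Watermarks for Large Language Models: Decoders, Pivots and Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Ruan, Wang, Long and Su measure a watermark detector by the exponential rate at which its Type II error decays when no next-token probability exceeds $1-\Delta$. They find the best score function for the Gumbel-max watermark with its usual pivot. We determine the best rate when the pseudorandom variable, the unbiased decoder and the test are all free. For every $\Delta\in(0,1)$, this rate is given by a variational formula over functions of one variable. It is the minimax exponent for text lengths up to an explicit threshold proportional to the vocabulary size, and from that threshold on the Type II error can be made zero. For the Gumbel-max watermark, no test improves on the usual pivot until the text is exponentially long in the vocabulary size. The decoder itself, however, is optimal if and only if $1/(1-\Delta)$ is an integer. As $\Delta\to0$, its rate is asymptotic to $(1-\pi^2/12)\Delta$, while the optimum is asymptotic to $\Delta\log(1/\Delta)$. Finally, we give an explicit decoder with no tuning parameter that attains at least $85\%$ of the optimum for every $\Delta$, and at least $94\%$ for $\Delta\le1/2$. At $\Delta=0.01$, its rate is more than twenty times the best rate of Gumbel-max.
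\end{abstract}

\section{Introduction}\label{sec:intro}

A watermarked large language model (LLM) produces its $t$th token as $w_t=\SM(P_t,\zeta_t)$. Here $P_t$ is the next-token prediction (NTP) distribution on a vocabulary $\W$, $\zeta_t$ is a pseudorandom variable, and $\SM$ is a decoder. The watermark is \emph{unbiased} if $\SM(P,\zeta)$ has law $P$ for every $P$. A verifier who holds the secret key can recompute the $\zeta_t$ but does not know the $P_t$, and has to decide whether the text depends on the $\zeta_t$.

Li, Ruan, Wang, Long and Su \cite{li} turned this into a minimax problem. They fix the Type I error, let the $P_t$ range over the class
\[
\PD=\Big\{P:\max_{w\in\W}P_w\le1-\Delta\Big\},
\]
and call the worst-case exponent of the Type II error the $\PD$-efficiency.

\paragraph*{Gumbel-max watermark \cite{aaronson}}
Take $\zeta=(U_w)_{w\in\W}$ with i.i.d.\ $U(0,1)$ entries, and output the token that maximizes $(\log U_w)/P_w$. Detection usually relies on the pivot $Y_t=U_{t,w_t}$. The main theorem of \cite{li} (Theorem 3.2 there) identifies the most efficient test of the form $\sum_t h(Y_t)\ge\text{const}$. We write $\Rg(\Delta)$ for its efficiency. That theorem fixes the decoder, the pivot and the form of the test. Section 6 of \cite{li} lists the choice of pivot and the comparison of different watermarks as open problems.

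\paragraph*{A two-token example}
The following heuristic suggests why the decoder matters. Let $P=(1-\Delta,\Delta)$ with $\Delta$ small. Gumbel-max outputs the rare token mostly when that token's number is close to one. Suppose that we output it when the \emph{likely} token's number is below about $\Delta$ instead. Pivots below $\Delta$ then have probability of order $\Delta^2$ in watermarked text, while human text of length $n$ contains about $n\Delta$ of them. The chance that watermarked text looks human should therefore be about $\Delta^{n\Delta}$. This corresponds to an efficiency of $\Delta\log(1/\Delta)$, whereas $\Rg(\Delta)$ is only of order $\Delta$.

\subsection{This Paper}

We optimize over all unbiased watermarks and all tests based on the full data $(w_{1:n},\zeta_{1:n})$.

\begin{enumerate}
\item[] \textbf{The optimal efficiency.} Theorem~\ref{thm:main} identifies the minimax exponent $\Rs(\Delta)$ for every $\Delta\in(0,1)$, with a converse and a matching construction. It also locates the exact text length from which zero Type II error is possible. For $\Delta\le1/2$, Theorem~\ref{thm:cells} reduces the formula for $\Rs$ to a problem about partitions of an interval.

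\item[] \textbf{Application to the Gumbel-max watermark.} Theorem~\ref{thm:pivot} shows that no other pivot or test beats $\Rg(\Delta)$ for Gumbel-max, up to a sharp threshold on $n$ that is exponential in $|\W|$. Theorem~\ref{thm:gumbel} shows that $\Rg(\Delta)=\Rs(\Delta)$ exactly when $\Delta\in\{\frac12,\frac23,\frac34,\dots\}$.

\item[] \textbf{The clipped-max watermark.} Theorem~\ref{thm:clip} gives one explicit decoder that is nearly optimal for all $\Delta$ at once. It also shows that
\[
\Rs(\Delta)=\Delta\log\frac1{2\Delta}+O\Big(\Delta^2\log\frac1\Delta\Big),
\]
so that $\Rs(\Delta)/\Rg(\Delta)\to\infty$ as $\Delta\to0$.
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{li}, from which we take the model, the criterion and the least-favorable distribution. Later papers treat human edits \cite{robust}, pseudorandom collisions \cite{cai}, sequential testing \cite{su}, and other decoders \cite{xie,textgrain}. They optimize detection for a given decoder.

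Lattimore \cite{lattimore} proves a lower bound on the text length for all unbiased token-by-token schemes, and shows that Gumbel-max with a power-law score matches it up to logarithmic factors. Like his, our converse draws the $P_t$ from a permutation-invariant prior. His criterion is the text length needed for equal Type I and Type II errors, so the logarithmic gap that we find in the Type II exponent does not conflict with his result. Chai and Wang \cite{chai} show that the full Gumbel-max data are more informative than the pivot for estimating a watermark proportion when the vocabulary is fixed. They use an event that has probability $\Delta^{|\W|-1}$ for human text and is impossible for watermarked text. For $\Delta\le1/2$ this is the event behind the easy part (b) of our Theorem~\ref{thm:pivot}. The new part is the matching converse (a).

Tsur et al.\ \cite{couplings,heavy} design the decoder and the score jointly over the same class of distributions. Their criteria are a one-shot detection probability and the gap between mean scores; see also \cite{unified}. Our $\varepsilon$-optimal decoders are optimal-transport decoders with i.i.d.\ scores in the sense of \cite{heavy}. What we add is the choice of scores that optimizes the error exponent, and the proof that no other watermark or test does better.

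Huang et al.\ \cite{huang} and He et al.\ \cite{he} determine the optimal Type II error when the whole text may be coupled with the key at once. Their constructions use the law of the entire text. The decoders of \cite{li}, and ours, see only the current NTP distribution.

\section{A Minimax Framework for Watermark Design}\label{sec:framework}

Fix $\Delta,\alpha\in(0,1)$. We write $K=|\W|$ and
\[
p=1-\Delta,\qquad m=\lceil1/p\rceil,\qquad k=m-1,\qquad r=1-kp .
\]
Then $0<r\le1/m\le p$, and $r=p$ exactly when $1/p$ is an integer. For $\Delta\le1/2$ we have $m=2$ and $r=\Delta$. We assume $K\ge m$, so that $\PD$ is nonempty. Throughout, $U_1,\dots,U_m$ are i.i.d.\ $U(0,1)$ variables and $\kappa_j=j-1-\log j$.

\subsection{Working Hypotheses}

A \emph{watermark} consists of a law $\rho$ for $\zeta$, on any measurable space, and an unbiased decoder $\SM$. Any private randomness of the decoder can be included in $\zeta$, which only helps the verifier. As in \cite{li}, we idealize pseudorandomness.

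\begin{hypo}
Each $\zeta_t$ has law $\rho$ and is independent of the past $(w_{1:(t-1)},\zeta_{1:(t-1)})$. Under $H_0$, the token $w_t$ is independent of $\zeta_t$ given the past, and its law is otherwise arbitrary. Under $H_1$, we have $w_t=\SM(P_t,\zeta_t)$, where $P_t\in\PD$ is an arbitrary function of $w_{1:(t-1)}$.
\end{hypo}

A test is a function $T(w_{1:n},\zeta_{1:n})\in[0,1]$. The minimax Type II errors are
\[
\beta_{n,K}(\SM)=\inf_{T:\ \sup_{H_0}\E T\le\alpha}\ \sup_{H_1}\E(1-T),\qquad
\beta^\star_{n,K}=\inf_{\rho,\SM}\beta_{n,K}(\SM).
\]

\subsection{Selection Rules and Scores}

For a tuple $v=(v_1,\dots,v_m)$ of distinct tokens, let $P^v$ give mass $p$ to each of $v_1,\dots,v_k$ and mass $r$ to $v_m$. By \cite[Lemma 3.4]{li}, $\PD$ is the convex hull of the distributions $P^v$. This reduces the design of a decoder to a choice among $m$ numbers.

A \emph{selection rule} is a measurable map $I:[0,1]^m\to\{1,\dots,m\}$. We also write $I$ for $I(U_1,\dots,U_m)$.

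\begin{lem}\label{lem:rule}
Let $Z$ be a finite-valued variable independent of $U_1,\dots,U_m$, and let $I_z$ be selection rules with $\PB(I_Z=m)=r$. There is a watermark with $\zeta=(Z,(U_w)_{w\in\W},V)$ such that, for every $P\in\PD$ and $w=\SM(P,\zeta)$, the pair $(Z,U_w)$ has the law of $(Z,U_{I_Z})$.
\end{lem}

\begin{proof}
Use the independent uniform variable $V$ to draw a tuple $v$ with $\E P^v=P$, and permute its first $k$ entries at random. Output $v_I$, where $I=I_Z(U_{v_1},\dots,U_{v_m})$. The variables $(Z,U_{v_1},\dots,U_{v_m})$ are independent of $v$. This gives the claimed law, and also
\[
\PB(v_I=w)=(1-r)\PB(v_1=w)+r\PB(v_m=w)=\E P^v_w=P_w .
\]
For $P\notin\PD$, use the Gumbel-max decoder.
\end{proof}

A \emph{pivot} is a statistic $Y(w,\zeta)$ whose law under $\zeta\sim\rho$ is the same for every fixed $w$. We write $\E_0$ for expectation under this law, and $\E_{1,P}$ for expectation when $w=\SM(P,\zeta)$. For a score function $h$, put
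\[
R(h)=-\E_0h(Y)-\sup_{P\in\PD}\log\E_{1,P}e^{-h(Y)} .
\]
The $\PD$-efficiency of \cite{li} is $\sup_{\theta\ge0}R(\theta h)$. The next lemma is a finite-sample form of their Theorem 2.1.

\begin{lem}\label{lem:upper}
If $s^2=\mathrm{Var}_0\,h(Y)<\infty$, then $\beta_{n,K}(\SM)\le\exp\{-nR(h)+s\sqrt{n/\alpha}\}$.
\end{lem}

\begin{proof}
Reject when $\sum_th(Y_t)>n\E_0h(Y)+s\sqrt{n/\alpha}$. The $Y_t$ are i.i.d.\ under $H_0$, so the level is at most $\alpha$ by Chebyshev's inequality. Under $H_1$, apply Markov's inequality to $\exp\{-\sum_th(Y_t)\}$ and condition on the past at each step.
\end{proof}

\subsection{Lower Bounds from Priors}

For $\delta\in(0,1)$, let $n_0(\delta)=\log\alpha/\log(1-\delta)$. Thus $(1-\delta)^n\le\alpha$ exactly when $n\ge n_0(\delta)$. The following change-of-measure argument is the usual converse to Stein's lemma, with an exceptional set removed.

\begin{lem}\label{lem:lower}
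Let $L$ be a probability density with respect to a probability measure $\nu$. Suppose $L>0$ almost everywhere on a set $G$ with $\nu(G)=1-\delta$. Put $\ell=-\one_G\log L$, and suppose $\eta=(1-\delta)^n-\alpha>0$. Then every level-$\alpha$ test of $\nu^{\otimes n}$ against $(L\nu)^{\otimes n}$ has Type II error at least
\[
\frac\eta2\exp\Big\{-n\E_\nu\ell-\sqrt{2n\E_\nu\ell^2/\eta}\Big\}.
\]
If $\min\{n,n_0(\delta)-n\}\to\infty$ and $\E_\nu\ell^2$ stays bounded, this bound is $\exp\{-n\E_\nu\ell-o(n)\}$.
\end{lem}

\begin{proof}
Let $A$ be the event that all $n$ observations lie in $G$ and $\sum_t\ell_t\le n\E_\nu\ell+\sqrt{2n\E_\nu\ell^2/\eta}$. By Chebyshev's inequality, $\E_{\nu^{\otimes n}}[(1-T)\one_A]\ge(1-\delta)^n-\eta/2-\alpha=\eta/2$. On $A$ the likelihood ratio equals $\exp(-\sum_t\ell_t)$, which gives the bound. For the last claim, write $n_0=n_0(\delta)$. Then
\[
n\eta=n(\alpha^{n/n_0}-\alpha)\ge\alpha\log(1/\alpha)\,\frac{n(n_0-n)}{n_0}\to\infty.\qedhere
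\]
\end{proof}

We apply the lemma with $\nu=\mathrm{Unif}(\W)\otimes\rho$, so that $\nu^{\otimes n}$ is one of the null laws. If $P_1,\dots,P_n$ are drawn independently from a prior $\Pi$ on $\PD$, the data have law $(L\nu)^{\otimes n}$, where
\begin{equation}\label{eq:L}
L(w,\zeta)=K\cdot\Pi\{P:\SM(P,\zeta)=w\}.
\end{equation}
A worst case is at least an average, so the lemma bounds $\beta_{n,K}(\SM)$ from below. Since $(\log x)^2\le x$ for $x\ge1$, the negative part of $\ell$ always satisfies $\E_\nu\ell_-^2\le1$.

\section{The Optimal Efficiency}\label{sec:optimal}

\subsection{Main Results}

For $\lambda\ge0$ and $\phi:(0,1]\to(0,\infty)$, define
\[
J_\lambda(\phi)=1+\E\log\phi(U_1)-\E\min\{\phi(U_1),\dots,\phi(U_k),\ \phi(U_m)+\lambda\}.
\]
Let $\Psi(\lambda)$ be the supremum of $J_\lambda(\phi)$ over non-increasing $\phi$ that take finitely many values. Equivalently, the law of $\phi(U_1)$ ranges over all finitely supported laws on $(0,\infty)$. Set
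\begin{equation}\label{eq:Rstar}
\Rs(\Delta)=\min_{\lambda\ge0}\{\lambda r+\Psi(\lambda)\}.
\end{equation}

\begin{thm}\label{thm:main}
Fix $\Delta,\alpha\in(0,1)$, and let $n^\star=\log\alpha/\log(1-k/K)$.
\begin{itemize}
\item[(a)] If $n$ and $K$ vary so that $n\to\infty$ and $n^\star-n\to\infty$, then
\[
-\frac1n\log\beta^\star_{n,K}\to\Rs(\Delta).
\]
Moreover, for each $\varepsilon>0$ there is a watermark of the form in Lemma~\ref{lem:rule}, with a bounded score $h$, such that $R(h)\ge\Rs(\Delta)-\varepsilon$. Its selection rules and score do not depend on $K$.
\item[(b)] If $K\ge k/r$ and $n\ge n^\star$, then $\beta^\star_{n,K}=0$.
\end{itemize}
\end{thm}

\begin{rem}
By (b), letting $n\to\infty$ with a fixed large vocabulary gives an infinite exponent. That limit describes only very long texts. For $K=50{,}000$, $\alpha=0.05$ and $\Delta\le1/2$, the threshold $n^\star$ is about $150{,}000$ tokens. Part (a) covers all lengths that are far from both $0$ and $n^\star$.
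\end{rem}

In the low-entropy range the formula simplifies. For a partition $\bs$ given by $1=s_0>s_1>\dots>s_N=0$, with cell lengths $a_i=s_{i-1}-s_i$, put
\[
q(\bs)=\frac12\Big(1-\sum_ia_i^2\Big),\qquad D(\bs)=-\sum_ia_i\log(s_{i-1}+s_i).
\]
Consider the rule that selects the rare token only if its number lies in a strictly higher cell than that of the likely token. It does so with probability $q(\bs)$. The quantity $D(\bs)$ is the Kullback--Leibler divergence of the null law of the selected cell from its watermarked law.

\begin{thm}\label{thm:cells}
For $\Delta\le1/2$,
\[
\Rs(\Delta)=\min_{\lambda\ge0}\ \sup_{\bs}\ \big\{D(\bs)+\lambda(\Delta-q(\bs))\big\}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:Psi}
We have $0\le\Psi(\lambda)\le\Psi(0)=\kappa_m$, and the minimum in \eqref{eq:Rstar} is attained. The inequality $J_\lambda(\phi)\le\Psi(\lambda)$ also holds for every non-increasing $\phi$ that is bounded away from zero and has $\log\phi$ integrable.
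\end{lem}

\begin{proof}
For the last claim, approximate $\phi$ from below by $\phi(2^{-N}\lceil2^Ny\rceil)$ and use monotone convergence. We will repeatedly use the inequality
\begin{equation}\label{eq:fenchel}
1+\log x-xf\le-\log f\qquad(x,f>0),
\end{equation}
in which equality holds at $x=1/f$. The maximum of $U_1,\dots,U_m$ has density $my^k$. Hence $J_0(\phi)\le-\int_0^1\log(my^k)\,\rd y=\kappa_m$ for non-increasing $\phi$, with equality for $\phi(y)=1/(my^k)$. Finally, $\Psi$ is non-increasing and $1$-Lipschitz, and $\phi\equiv1$ shows that $\Psi\ge0$. As $r>0$, the minimum is attained.
\end{proof}

\paragraph*{The construction}
To a selection rule $I$ and a positive step function $\phi$, associate the point $(q,a)$ with
\[
q=\PB(I=m),\qquad a=1+\E\log\phi(U_1)-\E\phi(U_I).
\]
For $q\in[0,1]$, let $C(q)$ be the supremum of the second coordinate over the points of the convex hull of this set whose first coordinate is $q$. The function $C$ is concave. It is at most $\Psi(0)$, because $\phi(U_I)\ge\min_i\phi(U_i)$. The rule $I=\arg\max_iU_i$ shows that $C(1/m)=\Psi(0)$. Since $0<r\le1/m$, the function $C$ has a supergradient $\lambda\ge0$ at $r$.

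Given $\phi$, let $I$ be an index that attains the minimum in $J_\lambda(\phi)$. Then
\[
J_\lambda(\phi)=a-\lambda q\le C(q)-\lambda q\le C(r)-\lambda r .
\]
It follows that $C(r)\ge\lambda r+\Psi(\lambda)\ge\Rs(\Delta)$. So there is a finite mixture $(I_Z,\phi_Z)$ with $\PB(I_Z=m)=r$ and
\[
1+\E\log\phi_Z(U_1)-\E\phi_Z(U_{I_Z})\ge\Rs(\Delta)-\varepsilon .
\]
Take the watermark of Lemma~\ref{lem:rule}, the pivot $(Z,U_w)$ and the score $h=-\log\phi_Z(U_w)$. Since $-\log x\ge1-x$, we obtain $R(h)\ge\Rs(\Delta)-\varepsilon$. By Lemma~\ref{lem:upper}, $\liminf-n^{-1}\log\beta^\star_{n,K}\ge\Rs(\Delta)$.

\paragraph*{The converse}
Fix any watermark. Let $\Pi$ be the law of $P^v$ for a uniformly random tuple $v$ of distinct tokens, and define $L$ by \eqref{eq:L}. By unbiasedness, $\SM(P^v,\zeta)\in\{v_1,\dots,v_m\}$ almost surely. In particular, $L\le m$.

\emph{Step 1: $L$ is rarely small.} Given $\zeta$, rank the tokens by increasing $L$, breaking ties by a fixed order. Let $j=j(w,\zeta)$ be the rank of $w$. Under $\nu$ it is uniform on $\{1,\dots,K\}$. The $j$ lowest tokens contain all entries of $v$ with probability $\binom jm/\binom Km$, and then one of them is output. Their total output probability given $\zeta$ is at most $jL/K$. On $G=\{j>k\}$ we therefore have
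\[
L\ge\prod_{i=1}^k\frac{j-i}{K-i}\ge\Big(\frac{j-k}{K}\Big)^k .
\]
Also $\nu(G)=1-k/K$. Comparing a sum with an integral shows that every non-increasing $\psi\ge0$ satisfies
\begin{equation}\label{eq:rank}
\E_\nu[\one_G\,\psi(L)]\le\int_0^1\psi(u^k)\,\rd u .
\end{equation}
Taking $\psi(x)=(\log x)_-^2$ gives $\E_\nu\ell^2\le1+2k^2$.

\emph{Step 2: sampling with replacement.} Now let $v_1,\dots,v_m$ be i.i.d.\ uniform tokens. The probability $\epsilon$ that they are not distinct satisfies $0<\epsilon\le m^2/K$. If they are distinct, define $I$ by $v_I=\SM(P^v,\zeta)$. If not, draw $I$ independently from $(p,\dots,p,r)$. Unbiasedness gives $\PB(I=m)=r$. When the tokens are not distinct, $v_I$ is uniform and independent of $\zeta$, by symmetry. Hence
\[
\PB(v_I=w\mid\zeta)=\tilde L(w,\zeta)/K,\qquad\text{where }\tilde L=(1-\epsilon)L+\epsilon .
\]
Given $\zeta$, the variables $X_i=1/\tilde L(v_i,\zeta)$ are i.i.d., positive and finitely supported. They satisfy $\E[X_I\mid\zeta]=1$. So for every $\lambda\ge0$, the definition of $\Psi$ yields
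\begin{align*}
\E[\log X_1\mid\zeta]&\le\Psi(\lambda)-1+\E[\min\{X_1,\dots,X_k,X_m+\lambda\}\mid\zeta]\\
&\le\Psi(\lambda)-1+\E[X_I+\lambda\one_{\{I=m\}}\mid\zeta]\\
&=\Psi(\lambda)+\lambda\PB(I=m\mid\zeta).
\end{align*}
Averaging over $\zeta$ and minimizing over $\lambda$ gives $\E_\nu[-\log\tilde L]\le\Rs(\Delta)$.

\emph{Step 3: conclusion.} On $G$ we have $-\log L\le-\log\tilde L+\log(1+\epsilon/L)$, and everywhere $\tilde L\le m$. By \eqref{eq:rank},
\[
\E_\nu\ell\le\Rs(\Delta)+\frac kK\log m+\int_0^1\log\Big(1+\frac{m^2}{Ku^k}\Big)\rd u .
\]
The last two terms do not depend on the watermark, and they vanish as $K\to\infty$. The assumptions of (a) force $K\to\infty$, and $n^\star=n_0(k/K)$. Lemma~\ref{lem:lower} now completes the proof of (a).

\paragraph*{Zero Type II error}
Let $B$ be a uniformly random set of $k$ tokens. By the weighted form of Hall's theorem \cite{strassen}, $w\sim P$ can be coupled with $B$ so that $w\notin B$, provided that $P(A)\le\PB(A\not\subset B)$ for every $A\subset\W$. This condition is trivial if $A$ is empty or $|A|>k$. Otherwise, for $P\in\PD$,
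\[
P(A)\le kp=1-r\le1-k/K\le\PB(A\not\subset B).
\]
Let $\zeta$ consist of $B$ and an auxiliary uniform variable. Decode by this coupling if $P\in\PD$, and by any unbiased rule otherwise. Reject $H_0$ when $w_t\notin B_t$ for all $t$. The Type II error is zero, and the Type I error is $(1-k/K)^n\le\alpha$. This proves (b).\qed

\subsection{Proof of Theorem \ref{thm:cells}}

Here $m=2$, and it suffices to show that $\Psi(\lambda)=\sup_{\bs}\{D(\bs)-\lambda q(\bs)\}$. The higher of two independent cells is the $i$th with probability $a_i(s_{i-1}+s_i)$.

Given $\bs$, let $\phi=1/(s_{i-1}+s_i)$ on the $i$th cell. Bounding the minimum in $J_\lambda$ by the value at the index chosen by the cell rule gives $J_\lambda(\phi)\ge D(\bs)-\lambda q(\bs)$.

For the reverse inequality we merge atoms, in the manner of Motzkin and Straus \cite{motzkin}. Let $X=\phi(U_1)$ and $X'=\phi(U_2)$. Since $X-X'$ is symmetric, $\E|X-X'-\lambda|=\E\max\{|X-X'|,\lambda\}$. Therefore
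\[
J_\lambda(\phi)=1-\frac\lambda2+\E[\log X-X]+\frac12\E\max\{|X-X'|,\lambda\}.
\]
Suppose two atoms of $X$ are at distance at most $\lambda$, and move mass $t$ from one to the other. The coefficient of $t^2$ in the last expectation is $\lambda-2\lambda+\lambda=0$. So $J_\lambda$ is affine in $t$, and one of the two atoms can be removed without decreasing it.

We may thus assume that the atoms $x_1<\dots<x_N$ are more than $\lambda$ apart. Let $\bs$ be the partition whose cell lengths are their masses. Then $\min\{X,X'+\lambda\}=\min\{X,X'\}+\lambda\one_{\{X'<X\}}$, and \eqref{eq:fenchel} gives
\[
J_\lambda(\phi)=\sum_ia_i\{1+\log x_i-x_i(s_{i-1}+s_i)\}-\lambda q(\bs)\le D(\bs)-\lambda q(\bs).
\]
This completes the proof.\qed

\section{Application to the Gumbel-max Watermark}\label{sec:gumbel}

Under $P^v$, the Gumbel-max pivot $U_w$ has density
\[
\fg(y)=ky^{1/p-1}+y^{1/r-1}.
\]
By Theorem 3.2 and Lemma 3.3 of \cite{li}, the score $\log\fg$ maximizes the $\PD$-efficiency among all scores of $U_w$, and
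\[
R(\log\fg)=\Rg(\Delta)=-\int_0^1\log\fg(y)\,\rd y .
\]

\subsection{Main Results}

Put $\tau_j=-\log U_j$ for $j\in\W$, and define
\[
\chi_j=\min\{1,\tau_j/\tau_w\},\qquad\Sigma=\sum_{j\in\W}\chi_j,\qquad\delta_K=\PB(\Sigma<1/p),
\]
where the probability is computed for a fixed token $w$.

\begin{thm}\label{thm:pivot}
Let $\SM$ be the Gumbel-max decoder.
\begin{itemize}
\item[(a)] If $K\to\infty$, $n\to\infty$ and $n_0(\delta_K)-n\to\infty$, then $-n^{-1}\log\beta_{n,K}(\SM)\to\Rg(\Delta)$.
\item[(b)] If $n\ge n_0(\delta_K)$, then $\beta_{n,K}(\SM)=0$.
\end{itemize}
Here $\delta_K$ is exponentially small in $K$, and $\delta_K=\Delta^{K-1}$ when $\Delta\le1/2$.
\end{thm}

So the pivot $U_w$ loses nothing in the exponent unless the text is exponentially long. Any gain has to come from the decoder.

\begin{thm}\label{thm:gumbel}
For every $\Delta\in(0,1)$ we have $\Rg(\Delta)\le\Rs(\Delta)\le\kappa_m$. If $1/(1-\Delta)$ is an integer, the three quantities are equal. Otherwise $\Rg(\Delta)<\Rs(\Delta)$.
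\end{thm}

\subsection{Proof of Theorem \ref{thm:pivot}}

If $P\in\PD$ selects $w$, then $P_j\le P_w\tau_j/\tau_w$ and $P_j\le p$, so that $P_j\le p\chi_j$ for all $j$. Summing over $j$ shows that $G=\{\Sigma\ge1/p\}$ holds at every step under $H_1$. The test that rejects when $G$ holds at every step proves (b). For $\Delta\le1/2$, the complement of $G$ is the event $\tau_w>(p/\Delta)\sum_{j\ne w}\tau_j$ of \cite{chai}. Its probability is $(1+p/\Delta)^{-(K-1)}=\Delta^{K-1}$.

In (a), Lemma~\ref{lem:upper} gives $\liminf-n^{-1}\log\beta_{n,K}(\SM)\ge\Rg(\Delta)$. For the converse, fix $\theta\in(0,1/2)$ and let $K>m$. Let $\Pi$ be the following mixture.
\begin{itemize}
\item[(i)] With probability $\theta2^{-N}$, for $m\le N<K$, put mass $p$ on a random token and mass $\Delta/N\le p$ on each of $N$ other random tokens.
\item[(ii)] With probability $\theta$, draw $P$ uniformly from $\PD$.
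\item[(iii)] Otherwise take $P^v$ for a uniformly random $v$.
\end{itemize}
By symmetry we may fix $w$ and use one infinite sequence $(\tau_j)$ for all $K$. Each component of $\Pi$ gives a lower bound on $L$.

\emph{Component (iii) gives the limit.} Write $(p_1,\dots,p_m)=(p,\dots,p,r)$. Then
\[
L\ge(1-2\theta)\sum_{i=1}^m\PB\big(\tau_{v_l}>\tau_wp_l/p_i\text{ for all }l\ne i\ \big|\ v_i=w,\ \zeta\big).
\]
By the Glivenko--Cantelli theorem, the sum converges almost surely to $\sum_ie^{-\tau_w(1-p_i)/p_i}=\fg(U_w)$.

\emph{Component (i) gives domination.} Let $N=\max\{m,\lceil\tau_w\Delta/p\rceil\}$. Let $G_1$ be the event that $N\le K/8$ and at least $K/4$ tokens $j\ne w$ have $\tau_j>1$. Since $e^{-1}>1/4$, Hoeffding's inequality and the exponential tail of $\tau_w$ show that $\nu(G_1^c)$ is exponentially small in $K$.

The token $w$ is selected if it receives the mass $p$ and the $N$ other tokens all have $\tau_j>1$. On $G_1$ this has probability at least $8^{-N}/K$, so $L\ge\theta16^{-N}$. In particular $G_1\subset G$, and $\delta_K$ is exponentially small. On $G_1$ we have $\ell\le C(1+\tau_w)$ with $C$ independent of $K$. Hence $\E_\nu[\ell_+^2\one_{G_1}]$ is bounded, and the reverse Fatou lemma gives
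\[
\limsup_{K\to\infty}\E_\nu[\ell\one_{G_1}]\le\Rg(\Delta)-\log(1-2\theta).
\]

\emph{Component (ii) handles $G\setminus G_1$.} On $G$, put $\epsilon=p-1/\Sigma\ge p(\Sigma-1/p)/K$. Consider
\[
P=(1-\epsilon)\chi/\Sigma+\epsilon Q,
\]
where $Q$ is any distribution with $Q_j<\chi_j/(2K)$ for $j\ne w$. Then $Q_w\ge1/2$. If $\epsilon>0$, it follows that $P_j<\chi_jP_w$ for $j\ne w$, and that $P_w\le p$. So $P$ lies in $\PD$ and selects $w$. In the coordinates $(P_j)_{j\ne w}$, the set $\PD$ has volume at most one. Therefore
\begin{equation}\label{eq:volume}
L\ge\theta\prod_{j\ne w}\frac{\epsilon\chi_j}{2K}.
\end{equation}
For $0<t<1$, the event $1/p\le\Sigma\le1/p+t$ forces $\chi_j<1$ for some $j$, because $K\ge m+1$. Given the other variables, $\tau_j$ must then lie in an interval of length $t\tau_w$. This event thus has probability at most $Kt$. In particular, $\epsilon>0$ almost surely on $G$. Together with \eqref{eq:volume} and $\log(1/\chi_j)\le|\log\tau_j|+|\log\tau_w|$, it shows that $\E_\nu\ell_+^4$ grows at most polynomially in $K$. By the Cauchy--Schwarz inequality, $\E_\nu[\ell_+^2\one_{G_1^c}]\to0$.

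We conclude that $\E_\nu\ell^2$ is bounded and that $\limsup\E_\nu\ell\le\Rg(\Delta)-\log(1-2\theta)$. Apply Lemma~\ref{lem:lower} and let $\theta\to0$.\qed

\subsection{Proof of Theorem \ref{thm:gumbel}}

Taking $\lambda=0$ in \eqref{eq:Rstar} gives $\Rs(\Delta)\le\kappa_m$. If $r=p$, then $\fg(y)=my^k$ and $\Rg(\Delta)=\kappa_m$.

Let $\lambda$ attain the minimum in \eqref{eq:Rstar}. Put $\phi=1/\fg$, and let $I$ be the Gumbel-max index for $(p,\dots,p,r)$. Then $\E\phi(U_I)=1$ and $\PB(I=m)=r$. By Lemma~\ref{lem:Psi},
\begin{align*}
\Rs(\Delta)&\ge\lambda r+J_\lambda(\phi)\\
&=\Rg(\Delta)+\E\big[\phi(U_I)+\lambda\one_{\{I=m\}}-\min\{\phi(U_1),\dots,\phi(U_k),\phi(U_m)+\lambda\}\big].
\end{align*}
The integrand is nonnegative, so $\Rs(\Delta)\ge\Rg(\Delta)$.

Suppose equality holds, so that the integrand vanishes almost surely. Let $M=\max_{i\le k}U_i$. The pair $(M,U_m)$ has a positive density on $(0,1)^2$, and $I=m$ exactly when $U_m>M^{r/p}$. Hence $\phi(u)+\lambda\le\phi(y)$ for $u>y^{r/p}$, and the reverse inequality holds for $u<y^{r/p}$. By continuity,
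\[
\phi(y^{r/p})+\lambda=\phi(y)\qquad\text{for all }y\in(0,1).
\]
Letting $y\to1$ gives $\lambda=0$. Since $\phi$ is strictly decreasing, $r=p$.\qed

\section{The Clipped-max Watermark}\label{sec:clip}

The decoders of Theorem~\ref{thm:main} depend on $\Delta$ and on a variational problem. We now give an explicit one that needs neither.

Let $c=k/m$. The function $y^k(1-cy)$ increases from $0$ to $1/m$ on $[0,1]$, so there is a unique $\sigma=\sigma(\Delta)\in(0,1]$ with
\[
\sigma^k(1-c\sigma)=r .
\]
Put $M=\max_{i\le k}U_i$. The \emph{clipped rule} selects $m$ if $M<\min\{U_m,\sigma\}$, and otherwise selects the index that attains $M$. It selects $m$ with probability $\int_0^\sigma ky^{k-1}(1-y)\,\rd y=r$.

Given $P$, the \emph{clipped-max decoder} applies this rule as in Lemma~\ref{lem:rule}, with $\Delta$ replaced by $1-\max_wP_w$. If $P$ is a point mass, it outputs that token. The decoder is unbiased and has no tuning parameter.

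When the top token $v_1$ has probability above $1/2$, the decoder is simple to describe. Draw a challenger $v_2$ from $P$ conditioned to differ from $v_1$. Output the challenger if
\[
U_{v_1}<\min\big\{U_{v_2},\ 1-\sqrt{2P_{v_1}-1}\big\},
\]
and output $v_1$ otherwise.

\subsection{Main Results}

Define
\[
f_\Delta(y)=\begin{cases}my^k,&y<\sigma,\\ ky^{k-1}+\sigma^k,&y\ge\sigma,\end{cases}
\qquad\Rc(\Delta)=-\int_0^1\log f_\Delta(y)\,\rd y .
\]
For $\Delta\le1/2$ we have $\sigma=1-\sqrt{1-2\Delta}$ and
\begin{equation}\label{eq:g}
\Rc(\Delta)=g(\sigma),\qquad g(s)=s\log\frac1{2s}+s-(1-s)\log(1+s).
\end{equation}

\begin{thm}\label{thm:clip}
For every $\Delta\in(0,1)$ and $K\ge m$, the clipped-max watermark with the pivot $U_w$ satisfies $R(\log f_\Delta)\ge\Rc(\Delta)$. Moreover:
\begin{itemize}
\item[(a)] $0.85\,\Rs(\Delta)\le\Rc(\Delta)\le\Rs(\Delta)$, and $\Rc(\Delta)=\Rs(\Delta)$ when $1/(1-\Delta)$ is an integer.
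\item[(b)] If $\Delta\le1/2$, then $\Rc(\Delta)\ge\frac{16}{17}\Rs(\Delta)$.
\item[(c)] As $\Delta\to0$,
\begin{gather*}
\Rs(\Delta)=\Rc(\Delta)+O(\Delta^2)=\Delta\log\frac1{2\Delta}+O\Big(\Delta^2\log\frac1\Delta\Big),\\
\Rg(\Delta)=\Big(1-\frac{\pi^2}{12}\Big)\Delta+O(\Delta^2).
\end{gather*}
\end{itemize}
\end{thm}

Table~\ref{tab:rates} shows the size of the improvement.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
$\Delta$&$0.001$&$0.01$&$0.1$&$0.5$\\
\midrule
$\Rg(\Delta)$&$0.000179$&$0.00188$&$0.0288$&$0.307$\\
$\Rc(\Delta)$&$0.00622$&$0.0394$&$0.180$&$0.307$\\
Ratio&$34.8$&$20.9$&$6.3$&$1$\\
\bottomrule
\end{tabular}
\caption{Efficiency rates, evaluated from \eqref{eq:g} and \eqref{eq:series}.}
\label{tab:rates}
\end{table}

The gain is also visible in texts whose length is of order $1/\Delta$.

\begin{prop}\label{prop:short}
Fix $\alpha$ and let $\Delta\to0$, with $K\ge2$ arbitrary.
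\begin{itemize}
\item[(a)] With $n=\lceil\log(1/\alpha)/\Delta\rceil$ tokens, the clipped-max watermark has $\beta_{n,K}(\SM)=O(\Delta)$.
\item[(b)] If $\limsup n\Delta<\log(1/\alpha)$, then $\beta^\star_{n,K}$ is bounded away from zero.
\item[(c)] If $n\Delta$ is bounded, the worst-case Type II error of every level-$\alpha$ test based on the Gumbel-max pivots is bounded away from zero.
\end{itemize}
\end{prop}

\subsection{Proofs of Theorem \ref{thm:clip} and Proposition \ref{prop:short}}

We use two upper bounds on $\Rs$, which are proved in the Supplementary Material.

\begin{lem}\label{lem:two}
The function $\gamma(q)=g(1-\sqrt{1-2q})$ is concave and non-decreasing on $[0,1/2]$, with $\gamma(0)=0$. As $q\to0$, we have $\gamma'(q)\sim\log(1/q)$ and $\gamma''(q)\to-\infty$. Every partition $\bs$ with $q=q(\bs)>0$ satisfies $D(\bs)\le\kappa_2$ and
\[
D(\bs)\le\gamma(q)+4q^3\gamma'(q)^2\le\tfrac{17}{16}\gamma(q).
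\]
\end{lem}

\begin{lem}\label{lem:many}
If $\Delta>1/2$, then $\Rs(\Delta)\le1.175\,\Rc(\Delta)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:clip}]
Under the clipped rule, $U_I\le y$ holds exactly when $M\le y$ and the event $\{M<\min(y,\sigma),\ U_m>y\}$ fails. So $U_I$ has distribution function
\[
F_\Delta(y)=y^k-(1-y)\min\{y,\sigma\}^k,
\]
whose density is $f_\Delta$. For fixed $k$, this function decreases from $y^k$ to $y^{k+1}$ as $\sigma$ goes from $0$ to $1$. Hence $F_{\Delta'}\le F_\Delta$ whenever $\Delta'\ge\Delta$. Since $1/f_\Delta$ is non-increasing,
\begin{equation}\label{eq:mono}
\int_0^1\frac{f_{\Delta'}(y)}{f_\Delta(y)}\,\rd y\le1\qquad(\Delta'\ge\Delta).
\end{equation}
For $P\in\PD$, the pivot has density $f_{\Delta'}$ with $\Delta'=1-\max_wP_w\ge\Delta$. Thus $R(\log f_\Delta)\ge\Rc(\Delta)$. By Jensen's inequality, \eqref{eq:mono} also shows that $\Rc$ is non-decreasing.

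Lemma~\ref{lem:upper} and Theorem~\ref{thm:main} give $\Rc\le\Rs$. If $1/p$ is an integer, then $\sigma=1$ and $\Rc(\Delta)=\kappa_m=\Rs(\Delta)$.

For (b), note that $\Rc=\gamma$ on $(0,1/2]$. Take $\lambda=\frac{17}{16}\gamma'(\Delta)$ in Theorem~\ref{thm:cells}. By Lemma~\ref{lem:two} and concavity, $D(\bs)+\lambda(\Delta-q(\bs))\le\frac{17}{16}\gamma(\Delta)$ for every $\bs$. This includes the one-cell partition, for which $D=q=0$. This proves (b), and Lemma~\ref{lem:many} then gives (a).

For (c), Lemma~\ref{lem:two} provides constants $C,q_0>0$ such that $H(q)=\gamma(q)+Cq^2$ is concave on $[0,q_0]$ and $D(\bs)\le H(q(\bs))$ for all $\bs$. The tangent to $H$ at $\Delta$ has slope $\lambda\to\infty$ as $\Delta\to0$. For small $\Delta$ it therefore lies above $H$ on $[0,q_0]$ and above $\kappa_2$ on $[q_0,1/2]$. Theorem~\ref{thm:cells} gives $\Rs(\Delta)\le H(\Delta)$. The expansion of $\Rc$ follows from \eqref{eq:g}, because $\sigma=\Delta+O(\Delta^2)$.

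Finally, for $\Delta\le1/2$ we have $\fg(y)=y^{\Delta/p}(1+y^b)$ with $b=1/\Delta-1/p$. Expanding the logarithm gives
\begin{equation}\label{eq:series}
\Rg(\Delta)=\frac\Delta{1-\Delta}-\sum_{j\ge1}\frac{(-1)^{j-1}}{j(jb+1)} .
\end{equation}
The sum equals $\pi^2/(12b)+O(b^{-2})$, which proves the last expansion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
(a) Reject when every pivot exceeds $\sigma$. The Type I error is $(1-\sigma)^n=(1-2\Delta)^{n/2}\le e^{-n\Delta}\le\alpha$. The Type II error is at most $nF_\Delta(\sigma)=n\sigma^2\le4n\Delta^2$.

(b) This is the argument of \cite{huang,he}. Let $P_t=(1-\Delta,\Delta,0,\dots)$ for all $t$. The text $w^*$ that repeats the first token has probability $(1-\Delta)^n$. The deterministic text $w^*$ is also allowed under $H_0$, so $\E\,T(w^*,\zeta_{1:n})\le\alpha$. Hence the Type II error is at least $(1-\Delta)^n-\alpha$.

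(c) Apply Lemma~\ref{lem:lower} with $\nu=U(0,1)$, $L=\fg$ and $\delta=0$. From $\fg(y)=y^{\Delta/p}(1+y^b)$, both $\E_\nu\ell$ and $\E_\nu\ell^2$ are $O(\Delta)$.
\end{proof}

\section{Discussion}

We have determined the best $\PD$-efficiency over all unbiased watermarks and all tests in the model of \cite{li}. The usual pivot of the Gumbel-max watermark is optimal for that decoder. The decoder is optimal only at $\Delta=\frac12,\frac23,\frac34,\dots$, and it loses a logarithmic factor on low-entropy text.

Several questions remain. When $1/(1-\Delta)$ is not an integer, our exact answer is the variational formula \eqref{eq:Rstar}. We have no closed form for it, only the explicit bounds of Theorem~\ref{thm:clip}. The $\varepsilon$-optimal decoders depend on $\Delta$, and we do not know a single decoder that is exactly optimal for all $\Delta$.

Our criterion also has limits. It keeps $\alpha$ fixed and assumes that the text is unedited and that every $P_t$ lies in $\PD$. Clipped-max draws its strength from the absence of small pivots, which edits and deterministic tokens would restore. Its behavior in those settings, and on real language models, is not studied here. Finally, our decoders act on one NTP distribution at a time. Schemes that are unbiased only at the level of the whole text, such as those of \cite{huang,he}, lie outside the converse.

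\appendix
\begin{center}{\Large Supplementary Material}\end{center}

\section{Proof of Lemma \ref{lem:two}}

\paragraph*{Properties of $\gamma$}
For $q\in(0,1/2)$, put
\[
\sigma=1-\sqrt{1-2q},\qquad u=\frac{1-\sigma}{1+\sigma},\qquad t=-\log(1-u)=\log\frac{1+\sigma}{2\sigma}.
\]
Direct computation gives
\begin{equation}\label{eq:gamma}
\gamma(q)=\sigma t+\sigma-\log(1+\sigma)\ge\sigma t,\qquad
\gamma'(q)=\frac{t-u}{1-\sigma}=\frac{1+u}2\sum_{j\ge2}\frac{u^{j-1}}j .
\end{equation}
The last expression is positive and increasing in $u$, and $u$ decreases with $q$. So $\gamma$ is increasing and concave. As $q\to0$, we have $u\to1$, $\rd u/\rd q\to-2$ and $t\sim\log(1/q)$, while the $u$-derivative of the last expression tends to infinity. This gives the claims on $\gamma'$ and $\gamma''$.

\paragraph*{The first inequality}
We may assume that the top cell is the longest. Indeed, let two adjacent cells of lengths $x\ge y$ cover $[b,b+x+y]$, and put $z=2b+x+y$. Moving the longer cell from the bottom to the top leaves $q$ unchanged, and changes $D$ by
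\[
y\log\frac{z+x}{z-x}-x\log\frac{z+y}{z-y}.
\]
This is nonnegative, because $x^{-1}\log\frac{z+x}{z-x}$ increases with $x$. Writing $s=s_1$, we then have $1-2q=\sum_ia_i^2\le a_1=1-s$. So $s\le2q$.

Let $y_i$ be the midpoint of the $i$th cell. Then $D(\bs)=\kappa_2-\sum_i\Lambda_i$, where
\[
\Lambda_i=\int_{s_i}^{s_{i-1}}\log\frac{y_i}y\,\rd y=-\int_0^{a_i/2}\log\Big(1-\frac{x^2}{y_i^2}\Big)\rd x\ge\frac{a_i^3}{24y_i^2}.
\]
In particular $D(\bs)\le\kappa_2$. Note also that $\kappa_2-\Lambda_1=g(s)$.

Put $d=\sum_{i\ge2}a_i^2$. By convexity, $\sum_{i\ge2}a_iy_i^2\le\int_0^sy^2\,\rd y=s^3/3$. The Cauchy--Schwarz inequality gives
\[
d^2\le\sum_{i\ge2}\frac{a_i^3}{y_i^2}\cdot\sum_{i\ge2}a_iy_i^2\le8s^3\sum_{i\ge2}\Lambda_i .
\]
Since $s-s^2/2=q+d/2$, we have $g(s)=\gamma(q+d/2)$. By concavity,
\[
D(\bs)\le\gamma(q)+\frac d2\gamma'(q)-\frac{d^2}{8s^3}\le\gamma(q)+\frac{s^3}2\gamma'(q)^2\le\gamma(q)+4q^3\gamma'(q)^2 .
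\]

\paragraph*{The second inequality}
We use \eqref{eq:gamma}, together with $q\le\sigma$ and $\sigma/(1-\sigma)=(1-u)/(2u)$, to obtain
\[
\frac{4q^3\gamma'(q)^2}{\gamma(q)}\le\frac{(1-u)^2}{u^2}\cdot\frac{(t-u)^2}t .
\]
Put $z=\sqrt{1-u}$. Then $u\le t=-2\log z\le1/z-z=u/z$. The function $(t-u)^2/t$ increases for $t\ge u$, so the right-hand side is at most
\[
\frac{z^3(1-z)}{1+z}\le\frac12z^{5/2}(1-z)\le\frac17\Big(\frac57\Big)^{5/2}<\frac1{16}.
\]
This completes the proof.\qed

\section{Proof of Lemma \ref{lem:many}}

Here $k\ge2$. Let $A(y)=\int_0^y\log(c/x)\,\rd x=y\log(c/y)+y$. The function $y^k(1-y)$ increases on $[0,c]$, where it reaches its maximum $c^k/m$ over $[0,1]$. For $q\in[0,1]$, define $x(q)\in[0,c]$ by $x^k(1-x)=\min\{q,c^k/m\}$.

\paragraph*{An upper bound on $\Rs$}
Any selection rule with $\PB(I=m)=q$ satisfies $\PB(U_I\le y)\ge\max\{y^m,\,y^k-q\}$. With $x=x(q)$, this is at least
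\[
\bar F(y)=\begin{cases}y^m,&y\le x,\\ y^k-x^k(1-x),&y\ge x.\end{cases}
\]
Hence $\E\phi(U_I)\ge\int_0^1\phi\bar F'$ for every positive non-increasing $\phi$. Apply this to the rule that attains the minimum in $J_\lambda(\phi)$. By \eqref{eq:fenchel},
\[
J_\lambda(\phi)\le-\int_0^1\log\bar F'(y)\,\rd y-\lambda q=\kappa_k+A(x(q))-\lambda q .
\]
For $q<c^k/m$, the derivative of $A(x(q))$ is $\log(c/x)/\{mx^{k-1}(c-x)\}$, which is positive and decreasing in $x$. For larger $q$ the derivative is zero. So $A(x(q))$ is concave and non-decreasing. Taking $\lambda$ to be a supergradient at $r$ gives
\[
\Rs(\Delta)\le\bar R:=\kappa_k+A(x(r)).
\]

\paragraph*{Comparison with $\Rc$}
We have $\Rc(\Delta)=\kappa_k+A(\sigma)-B$, where
\[
B=\int_\sigma^1\log\Big(1+\frac{\sigma^k}{ky^{k-1}}\Big)\rd y\le\frac{\sigma^2}k\log\frac1\sigma\le\frac\sigma{2e}.
\]
Let $\sigma_2=1/2$, and let $\sigma_k=c$ for $k\ge3$. At $\sigma=\sigma_k$ we have $r\ge c^k/m$. So for fixed $k$ and $\sigma\ge\sigma_k$, the bound $\bar R$ is constant, while $\Rc$ is non-decreasing by \eqref{eq:mono}. It therefore suffices to prove $\bar R\le1.175\,\Rc(\Delta)$ when $\sigma\le\sigma_k$.

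In that range $\sigma\le c$ and $\sigma^k(1-\sigma)\le r$, so $\sigma\le x:=x(r)$. Then
\[
A(x)-A(\sigma)\le\int_\sigma^x\frac{c-y}y\,\rd y\le\frac1{m\sigma^k}\int_\sigma^xmy^{k-1}(c-y)\,\rd y\le\frac{r-\sigma^k(1-\sigma)}{m\sigma^k}=\frac\sigma{m^2}.
\]
It follows that $\bar R-\Rc(\Delta)\le(\frac19+\frac1{2e})\sigma\le0.296\,\sigma$.

If $k=2$, then $\kappa_2\ge0.61\,\sigma$ and $A(\sigma)\ge(1+\log\frac43)\sigma\ge1.28\,\sigma$. If $k\ge3$, then $\kappa_k\ge0.9\,\sigma$ and $A(\sigma)\ge\sigma$. As $B\le0.184\,\sigma$, in both cases $\Rc(\Delta)\ge1.7\,\sigma$. Hence $\bar R\le(1+0.296/1.7)\,\Rc(\Delta)\le1.175\,\Rc(\Delta)$.\qed

\end{document}
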